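\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Products of simplices: an elementary proof]{Products of simplices in sets of positive upper density: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lyall and Magyar that a set of positive upper Banach density in $\R^d$ contains isometric copies of all large dilates of a rectangle, or of a product of two non-degenerate simplices. The proof uses no Fourier analysis, regularity lemma or singular integral estimate.

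The argument applies to any number of simplices, needs only $k+1$ ambient dimensions for each $k$-dimensional factor, and allows the factors to be dilated independently of one another. Bourgain's theorem on a single simplex is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Write $|\cdot|$ for Lebesgue measure. The size of a measurable set $A\subseteq\R^d$ at large scales is recorded by its \emph{upper Banach density}
\[
\delta^*(A)=\lim_{R\to\infty}\,\sup_{t\in\R^d}\frac{|A\cap(t+[0,R)^d)|}{R^d}.
\]

Furstenberg, Katznelson and Weiss \cite{FKW}, and independently Falconer and Marstrand \cite{FM}, showed that every large distance occurs in a planar set with $\delta^*(A)>0$. Bourgain extended this from pairs of points to \emph{non-degenerate $k$-dimensional simplices}, that is, to sets of $k+1$ affinely independent points, where $k\geq1$.

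\begin{thm}[Bourgain \cite{B}]\label{Bourgain}
Suppose that $\Delta$ is a non-degenerate $k$-dimensional simplex and $d\geq k+1$. Then every $A\subseteq\R^d$ with $\delta^*(A)>0$ contains an isometric copy of $\lm\cdot\Delta$ for all $\lm\geq\lm_0(A,\Delta)$.
\end{thm}

Our subject is the corresponding result for Cartesian products.

\begin{thm}[Lyall and Magyar \cite{LM1}]\label{LM}
Suppose that $A\subseteq\R^d$ has $\delta^*(A)>0$, and that either
\begin{itemize}
\item[(i)] $F$ is the vertex set of a rectangle and $d\geq4$, or
\item[(ii)] $F$ is the product of two non-degenerate simplices of dimensions $k_1,k_2$ and $d\geq k_1+k_2+6$.
\end{itemize}
Then $A$ contains an isometric copy of $\lm\cdot F$ for all $\lm\geq\lm_0(A,F)$. The copy can be taken to be a product set with respect to a splitting $\R^d=\R^{d_1}\times\R^{d_2}$.
\end{thm}

The proof in \cite{LM1} combines relative generalized von Neumann inequalities, an inverse theorem for a box norm, a density increment and a regularity lemma. In \cite{LM2} the same authors reached any number of factors, in dimension $\sum(k_i+1)$, by means of a weak hypergraph regularity lemma and a counting lemma. A second approach goes through estimates for multilinear singular integrals. It was developed for rectangular boxes by Durcik and Kova\v{c} \cite{DK1,DK2} and Kova\v{c} \cite{K3}, and for products of simplices in subsets of the unit cube by Durcik and Stip\v{c}i\'c \cite{DS}. Both approaches also rely on Fourier analysis.

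\subsection{Main Results}

We prove the following theorem using little more than the inequalities of Cauchy--Schwarz and Jensen and the continuity of translation in $L^1$.

\begin{thm}\label{Main}
For $1\leq i\leq n$ let $\Delta_i\subseteq\R^{d_i}$ be a non-degenerate $k_i$-dimensional simplex, with $d_i\geq k_i+1$.

If $A\subseteq\R^{d_1}\times\cdots\times\R^{d_n}$ has $\delta^*(A)>0$, then there is $\lm_0=\lm_0(A,\Delta_1,\dots,\Delta_n)$ such that for all $\lm_1,\dots,\lm_n\geq\lm_0$ one can find $x_i\in\R^{d_i}$ and $U_i\in SO(d_i)$ with
\begin{equation}\label{goal}
\bigl(x_1+\lm_1U_1(\Delta_1)\bigr)\times\cdots\times\bigl(x_n+\lm_nU_n(\Delta_n)\bigr)\subseteq A.
\end{equation}
\end{thm}

The case $n=1$ is Theorem \ref{Bourgain}. The case $n=2$, $\lm_1=\lm_2$ gives part (ii) of Theorem \ref{LM} for all $d\geq k_1+k_2+2$, and part (i) when $k_1=k_2=1$. For $\lm_1=\cdots=\lm_n$ we recover the Euclidean density theorem of \cite{LM2}. The freedom to choose the $\lm_i$ independently appears to be new; boxes whose sides are multiples of fixed powers of one parameter were treated in \cite{K3}.

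\subsection{Outline of Paper}

We compare a random copy of a simplex with a \emph{cluster}: the same number of points, chosen independently from a random dyadic cube. The probability that a cluster lies in a given set can only increase as the cubes shrink. In Section \ref{one} we show that the error made by exchanging a simplex for a cluster is controlled by the increment of \emph{this same probability} between two scales.

An estimate of this form passes directly to products, as we show in Section \ref{products}. The probability that a product of clusters lies in $A$ is monotone in the scale of each factor separately. So once it is almost the same at two scales, the factors can be exchanged for simplices one at a time. This observation takes the place of the regularity lemmas and singular integrals.

Several ingredients are borrowed. The reduction to the unit cube, the splitting into coarse, intermediate and fine scales, and the pigeonholing are due to Bourgain \cite{B}. The proof of Lemma \ref{GvN} starts by squaring an average over a circle, as in \cite[Section 3.2]{LM1}; for distances, a second moment argument was given by Quas \cite{Q}. Cluster counts and their lower bound by convexity supply the main terms in \cite{LM2,DS}. Dyadic averages of this kind were telescoped over scales by Kova\v{c} \cite{K1,K2} and Stip\v{c}i\'c \cite{S} in order to bound paraproducts. Freezing all factors but one is familiar from the product theorem of Euclidean Ramsey theory \cite{E}. No result from these papers is assumed.

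\section{Dyadic Energy and a Counting Estimate for One Simplex}\label{one}

In this section $\Delta=\{v_0,\dots,v_k\}\subseteq\R^d$ is a non-degenerate simplex with $v_0=0$ and $m:=k+1$ vertices, where $2\leq m\leq d$. All sets and functions are Borel.

\subsection{Energy and Simplices}

A \emph{scale} is a number $L\in\{1,\frac12,\frac14,\dots\}$, and an \emph{$L$-cube} is a set $Lz+[0,L)^d$ with $z\in\Z^d$. We write $E_Lf$ for the function whose value on each $L$-cube is the average of $f$ over that cube.

\begin{defn}[Energy]
The energy of $B\subseteq[0,1)^d$ at scale $L$ is
\[
\EE_L(B)=\int (E_L1_B)^m.
\]
\end{defn}

\begin{defn}[Counting function]
Let $\mu$ be the Haar probability measure on $SO(d)$. For $\lm>0$ and bounded functions $f_0,\dots,f_k$ on $\R^d$ that vanish outside $[0,1)^d$, put
\[
T_\lm(f_0,\dots,f_k)=\int_{SO(d)}\int_{\R^d}\prod_{j=0}^kf_j(x+\lm Uv_j)\,dx\,d\mu(U),
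\]
and abbreviate $T_\lm(f,\dots,f)$ to $T_\lm(f)$.
\end{defn}

\begin{propn}[Energy controls simplices]\label{OneSimplex}
For every $\eps>0$ there is $C=C(\eps,\Delta,d)\geq1$ with the following property. If $B\subseteq[0,1)^d$ and $\ell,L$ are scales with $C\ell\leq\lm\leq L/C$, then
\[
|T_\lm(1_B)-\EE_L(B)|\leq m\bigl(\EE_\ell(B)-\EE_L(B)\bigr)^{1/m}+\eps.
\]
\end{propn}

\subsection{Proof of Proposition \ref{OneSimplex}}

We need two lemmas.

\begin{lem}[Monotonicity]\label{Mono}
If $B\subseteq[0,1)^d$ and $\ell\leq L$ are scales, then
\[
\EE_\ell(B)-\EE_L(B)\geq\|E_\ell1_B-E_L1_B\|_1^m.
\]
In particular $\EE_\ell(B)\geq\EE_L(B)\geq\EE_1(B)=|B|^m$.
\end{lem}

\begin{lem}[Generalized von Neumann inequality]\label{GvN}
There is a function $\omega$, depending only on $\Delta$ and $d$, such that $\omega(t)\to0$ as $t\to0$ and the following holds. If $|f_0|,\dots,|f_k|\leq1_{[0,1)^d}$ and $E_\ell f_j=0$ for some $j$, then
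\[
|T_\lm(f_0,\dots,f_k)|\leq\omega(\ell/\lm).
\]
\end{lem}

To deduce the proposition, put $f=1_B$, $g=E_\ell f$ and $h=E_Lf$. These functions take values in $[0,1]$ and vanish outside $[0,1)^d$. By multilinearity, $T_\lm(f)-T_\lm(g)$ is a sum of $m$ terms $T_\lm(g,\dots,g,f-g,f,\dots,f)$. Since $E_\ell(f-g)=0$, Lemma \ref{GvN} gives
\[
|T_\lm(f)-T_\lm(g)|\leq m\,\omega(\ell/\lm).
\]
In the same expansion of $T_\lm(g)-T_\lm(h)$ each term has absolute value at most $\|g-h\|_1$, so Lemma \ref{Mono} gives
\[
|T_\lm(g)-T_\lm(h)|\leq m\bigl(\EE_\ell(B)-\EE_L(B)\bigr)^{1/m}.
\]
Finally, $\prod_jh(x+\lm Uv_j)=h(x)^m$ unless $x$ lies in $[0,1)^d$ and within $\lm\diam(\Delta)$ of the boundary of its $L$-cube. Hence
\[
|T_\lm(h)-\EE_L(B)|\leq 2d\diam(\Delta)\,\lm/L.
\]
As $\ell/\lm$ and $\lm/L$ are at most $1/C$, the proposition follows by adding these three estimates and taking $C$ large. It remains to prove the lemmas.

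\begin{proof}[Proof of Lemma \ref{Mono}]
For $a,b\geq0$ we have
\[
a^m-b^m-mb^{m-1}(a-b)=(a-b)^2\sum_{j=1}^{m-1}j\,a^{m-1-j}b^{j-1}\geq|a-b|^m.
\]
The identity comes from differentiating $(a^m-b^m)/(a-b)=\sum_{j=0}^{m-1}a^{m-1-j}b^j$ in $b$, and the inequality holds because the displayed sum is at least $\max\{a,b\}^{m-2}$.

Substitute $g=E_\ell1_B$ for $a$ and $h=E_L1_B$ for $b$, and integrate over $[0,1)^d$. The term $h^{m-1}(g-h)$ contributes nothing, since on each $L$-cube $h$ is constant and $g-h$ has mean zero. Thus $\EE_\ell(B)-\EE_L(B)\geq\int|g-h|^m\geq\|g-h\|_1^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{GvN}]
Translating $\Delta$ does not change $T_\lm$, so after relabelling the vertices we may assume that $j=k$ and still $v_0=0$. Write $f=f_k$.

The span $V$ of $v_0,\dots,v_{k-1}$ has dimension $k-1\leq d-2$, and the component $w$ of $v_k$ orthogonal to $V$ is non-zero. Choose a two-dimensional subspace of $V^\perp$ containing $w$, and let $R_\theta\in SO(d)$ rotate it through the angle $\theta$ while fixing its orthogonal complement. Then $R_\theta$ fixes $v_0,\dots,v_{k-1}$. Replacing $U$ by $UR_\theta$ and averaging over $\theta$, we obtain
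\[
|T_\lm(f_0,\dots,f_k)|\leq\int_{SO(d)}\int_{[0,1)^d}\Bigl|\frac1{2\pi}\int_0^{2\pi}f(x+\lm UR_\theta v_k)\,d\theta\Bigr|\,dx\,d\mu(U).
\]
Let $U,\theta,\theta'$ be independent, with $U$ distributed according to $\mu$ and $\theta,\theta'$ uniform in $[0,2\pi]$. Apply Cauchy--Schwarz, extend the $x$-integral to $\R^d$ and expand the square. This gives
\begin{equation}\label{CS}
\begin{split}
|T_\lm(f_0,\dots,f_k)|^2&\leq\E\int f(x+\lm UR_\theta v_k)f(x+\lm UR_{\theta'}v_k)\,dx\\
&=\int f(x)\,\E f(x+\lm Z)\,dx\ \leq\ \sup_x|\E f(x+\lm Z)|,
\end{split}
\end{equation}
where $Z=U(R_{\theta'}w-R_\theta w)$.

The point is that $Z$ has a density. Indeed, put $\rho=2|w|$. Given $\theta$ and $\theta'$, the vector $Z$ is uniform on the sphere of radius $\rho\,|\sin\frac{\theta'-\theta}2|$ about the origin, and this radius has density $\frac2\pi(\rho^2-r^2)^{-1/2}$ on $(0,\rho)$. By polar coordinates, $Z$ has the probability density
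\begin{equation}\label{K}
K(z)=c_d\,|z|^{1-d}(\rho^2-|z|^2)^{-1/2}\,1_{\{0<|z|<\rho\}}.
\end{equation}

Fix $x$ and let $\varphi(y)=\lm^{-d}K((y-x)/\lm)$, so that $\E f(x+\lm Z)=\int f\varphi$. Since $f$ has mean zero on every $\ell$-cube, $\int f\,E_\ell\varphi=0$. Therefore, with $t=\ell/\lm$,
\begin{align*}
|\E f(x+\lm Z)|\leq\|\varphi-E_\ell\varphi\|_1&\leq\ell^{-d}\int_{[-\ell,\ell]^d}\|\varphi-\varphi(\cdot+u)\|_1\,du\\
&\leq2^d\sup_{u\in[-t,t]^d}\|K-K(\cdot+u)\|_1.
\end{align*}
The last expression tends to $0$ with $t$, because $K\in L^1(\R^d)$. By \eqref{CS} we may take $\omega(t)$ to be its square root, maximized over the $m$ choices of the distinguished vertex.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{products}

Fix $\Delta_1,\dots,\Delta_n$ as in the theorem, translated so that each has a vertex at the origin. Put
\[
m_i=k_i+1,\qquad p=m_1\cdots m_n,\qquad d=d_1+\cdots+d_n.
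\]
From now on all constants may depend on the simplices and the dimensions.

\subsection{Reduction to a quantitative result in the unit cube}

\begin{defn}[Random simplices]
Let $S_i(\lm)$ be the random set $x+\lm U(\Delta_i)$, where $x\in[0,1)^{d_i}$ and $U\in SO(d_i)$ are uniform and independent. Random sets with different indices $i$ are always taken to be independent.
\end{defn}

\begin{propn}[Products of simplices]\label{Cube}
For every $\eta>0$ there is $J=J(\eta)$ with the following property. Let $A\subseteq[0,1)^d$ be a Borel set and let $t_1,\dots,t_J\in(0,1]$ satisfy $t_{j+1}\leq t_j/2$. Then there is $1\leq j<J$ such that
\[
\PP\bigl(S_1(\lm_1)\times\cdots\times S_n(\lm_n)\subseteq A\bigr)\geq|A|^p-\eta\quad\text{for all }\lm_1,\dots,\lm_n\in[t_{j+1},t_j].
\]
\end{propn}

With $\eta=|A|^p/2$ this contains the quantitative Propositions 4.1 and 4.2 of \cite{LM1}.

\begin{proof}[Proof that Proposition \ref{Cube} implies Theorem \ref{Main}]
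Fix $0<\alpha<\delta^*(A)$ and let $J=J(\alpha^p/2)$. Call $(\lm_1,\dots,\lm_n)$ \emph{bad} if \eqref{goal} has no solution, and suppose that there are bad tuples whose smallest entry is arbitrarily large. Put $t_J=1$. Given $t_{j+1}$, pick a bad tuple with all entries at least $t_{j+1}$, and let $t_j$ be twice its largest entry. Then $t_{j+1}\leq t_j/2$, and $[t_{j+1},t_j]^n$ contains a bad tuple for every $1\leq j<J$.

Choose a cube $Q$ of side $R\geq t_1$ with $|A\cap Q|\geq\alpha R^d$, and a Borel subset of $A\cap Q$ of the same measure. Translate and rescale $Q$ to $[0,1)^d$, and apply Proposition \ref{Cube} to the image of this subset and the numbers $t_j/R$. It yields a $j$ for which no tuple in $[t_{j+1},t_j]^n$ is bad, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{Cube}, Part I: Exchanging one factor at a time}

Fix a Borel set $A\subseteq[0,1)^d$ and $0<\eps\leq1$. Let $C=C(\eps)$ be the largest of the constants that Proposition \ref{OneSimplex} provides for $\Delta_1,\dots,\Delta_n$.

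\begin{defn}[Clusters]
For a scale $L$, choose one of the $L$-cubes in $[0,1)^{d_i}$ uniformly at random, and then choose $m_i$ independent uniform points in that cube. The set of these points is the cluster $Y_i(L)$.
\end{defn}

\begin{defn}[Counting function for products]
Let each $X_i$ be a random simplex $S_i(\lm)$, a cluster $Y_i(L)$, or a singleton $\{y_i\}$ with $y_i$ uniform in $[0,1)^{d_i}$; the parameters may vary with $i$. Put
\[
N(X_1,\dots,X_n)=\PP(X_1\times\cdots\times X_n\subseteq A).
\]
\end{defn}

\begin{lem}[Exchanging one factor]\label{Exchange}
Fix all arguments of $N$ except the $i$th, and write $N[X]$ for its value when the $i$th argument is $X$. For scales $\ell\leq L$ we have
\begin{equation}\label{mon}
N[Y_i(\ell)]\geq N[Y_i(L)]\geq N[\{y_i\}]^{m_i}.
\end{equation}
If moreover $C\ell\leq\lm\leq L/C$, then
\begin{equation}\label{swap}
\bigl|N[S_i(\lm)]-N[Y_i(L)]\bigr|\leq m_i\bigl(N[Y_i(\ell)]-N[Y_i(L)]\bigr)^{1/m_i}+\eps.
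\end{equation}
\end{lem}

\begin{proof}
The product lies in $A$ exactly when its $i$th factor lies in
\[
B=\{y\in[0,1)^{d_i}\,:\,X_1\times\cdots\times X_{i-1}\times\{y\}\times X_{i+1}\times\cdots\times X_n\subseteq A\}.
\]
This random set is Borel, being a finite intersection of sections of $A$, and it is determined by the other factors. With $T_\lm$ and $\EE_L$ defined for $\Delta_i$, Fubini's theorem gives
\[
N[S_i(\lm)]=\E\,T_\lm(1_B),\qquad N[Y_i(L)]=\E\,\EE_L(B),\qquad N[\{y_i\}]=\E\,|B|.
\]
Now take expectations in Lemma \ref{Mono} and Proposition \ref{OneSimplex}, and apply Jensen's inequality to the convex function $s^{m_i}$ and the concave function $s^{1/m_i}$ respectively.
\end{proof}

Write $M(L)=N(Y_1(L),\dots,Y_n(L))$, and note that $N(\{y_1\},\dots,\{y_n\})=|A|$. Using \eqref{mon} in each argument in turn, we find that for $\ell\leq L$ and any $\ell_1,\dots,\ell_n\in\{\ell,L\}$,
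\begin{equation}\label{sandwich}
|A|^p\leq M(L)\leq N(Y_1(\ell_1),\dots,Y_n(\ell_n))\leq M(\ell)\leq1.
\end{equation}

\begin{lem}[Exchanging all factors]\label{All}
If $M(\ell)-M(L)\leq\eps$ and $C\ell\leq\lm_i\leq L/C$ for every $i$, then
\[
N(S_1(\lm_1),\dots,S_n(\lm_n))=M(L)+O(\eps^{1/p}).
\]
\end{lem}

\begin{proof}
For $0\leq r\leq n$, a \emph{count of level $r$} is any of the numbers
\[
N\bigl(S_1(\lm_1),\dots,S_r(\lm_r),Y_{r+1}(\ell_{r+1}),\dots,Y_n(\ell_n)\bigr),\qquad\ell_{r+1},\dots,\ell_n\in\{\ell,L\}.
\]
Let $e_r$ be the largest distance from $M(L)$ to a count of level $r$. By \eqref{sandwich}, $e_0\leq\eps$.

For $r\geq1$, apply \eqref{swap} to the $r$th argument of a count of level $r$. The numbers $N[Y_r(\ell)]$ and $N[Y_r(L)]$ that appear are counts of level $r-1$, so
\[
e_r\leq e_{r-1}+m_r(2e_{r-1})^{1/m_r}+\eps.
\]
By induction $e_r=O(\eps^{1/(m_1\cdots m_r)})$, and the case $r=n$ is the lemma.
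\end{proof}

\subsection{Proof of Proposition \ref{Cube}, Part II: Choosing the scales}

Choose $\eps$ so that the error term in Lemma \ref{All} is at most $\eta$, and put
\[
s=\lceil\log_2C(\eps)\rceil,\qquad q=2s+2,\qquad J=1+q\lceil1/\eps\rceil.
\]
Let $L_j$ be the smallest scale that is at least $t_j$. Then $L_j<2t_j$ and $L_{j+1}\leq L_j/2$.

By \eqref{sandwich} the sequence $M(L_1),M(L_{1+q}),M(L_{1+2q}),\dots,M(L_J)$ is non-decreasing and lies in $[0,1]$. It has $\lceil1/\eps\rceil$ increments, so $M(L_{a+q})-M(L_a)\leq\eps$ for some $1\leq a\leq J-q$. Take $L=L_a$, $\ell=L_{a+q}$ and $j=a+s$. Then
\[
C\ell\leq2^sL_{j+s+2}\leq L_{j+1}/2\leq t_{j+1}\qquad\text{and}\qquad t_j\leq L_j\leq2^{-s}L\leq L/C.
\]
Lemma \ref{All} therefore applies to all $\lm_1,\dots,\lm_n\in[t_{j+1},t_j]$, and together with \eqref{sandwich} it gives
\[
N(S_1(\lm_1),\dots,S_n(\lm_n))\geq M(L)-\eta\geq|A|^p-\eta.
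\]
This proves Proposition \ref{Cube}, and with it Theorems \ref{Main}, \ref{LM} and \ref{Bourgain}.\qed

\subsection{A remark on bounds}

Although the proof above does not need it, the kernel \eqref{K} satisfies $\|K-K(\cdot+u)\|_1=O(|u|^{1/2})$ for small $u$. Indeed, the integral of $K$ over the $3|u|$-neighborhood of $\{0\}\cup\{|z|=\rho\}$ is $O(|u|^{1/2})$, which accounts for the points within $2|u|$ of this set. The remaining points contribute at most
\[
|u|\int_{|u|<|z|<\rho-|u|}|\nabla K(z)|\,dz=O\Bigl(|u|\int_{|u|}^{\rho-|u|}\bigl(r^{-1}+(\rho-r)^{-3/2}\bigr)\,dr\Bigr)=O(|u|^{1/2}).
\]
Hence $\omega(t)=O(t^{1/4})$, and we may take $C(\eps)=O(\eps^{-4})$ and $J(\eta)=O(\eta^{-p}\log(2/\eta))$ for $\eta\leq1$.

Now apply Proposition \ref{Cube} with $t_j=2^{-j}$ to a set $A\subseteq[0,1)^d$ of measure $\alpha>0$. It shows that $A$ contains an isometric copy of $\lm\cdot(\Delta_1\times\cdots\times\Delta_n)$ for every $\lm$ in an interval of length at least $\exp(-O(\alpha^{-p^2}\log(2/\alpha)))$. Thus the argument also recovers the single-exponential bound of Durcik and Stip\v{c}i\'c \cite[Theorem 1]{DS}.

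\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{DK1} P. Durcik and V. Kova\v{c}, \emph{Boxes, extended boxes and sets of positive upper density in the Euclidean space}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 481--501.

\bibitem{DK2} P. Durcik and V. Kova\v{c}, \emph{A Szemer\'edi-type theorem for subsets of the unit cube}, Anal. PDE \textbf{15} (2022), 507--549.

\bibitem{DS} P. Durcik and M. Stip\v{c}i\'c, \emph{Quantitative bounds for products of simplices in subsets of the unit cube}, arXiv:2206.10004.

\bibitem{E} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, \emph{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A \textbf{14} (1973), 341--363.

\bibitem{FM} K. J. Falconer and J. M. Marstrand, \emph{Plane sets with positive density at infinity contain all large distances}, Bull. London Math. Soc. \textbf{18} (1986), 471--474.

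\bibitem{FKW} H. Furstenberg, Y. Katznelson and B. Weiss, \emph{Ergodic theory and configurations in sets of positive density}, in: Mathematics of Ramsey Theory, Springer, 1990, 184--198.

\bibitem{K1} V. Kova\v{c}, \emph{Bellman function technique for multilinear estimates and an application to generalized paraproducts}, Indiana Univ. Math. J. \textbf{60} (2011), 813--846.

\bibitem{K2} V. Kova\v{c}, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. \textbf{28} (2012), 1143--1164.

\bibitem{K3} V. Kova\v{c}, \emph{Density theorems for anisotropic point configurations}, Canad. J. Math. \textbf{74} (2022), 1244--1276.

\bibitem{LM1} N. Lyall and \'A. Magyar, \emph{Product of simplices and sets of positive upper density in $\R^d$}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 25--51; arXiv:1605.04890.

\bibitem{LM2} N. Lyall and \'A. Magyar, \emph{Weak hypergraph regularity and applications to geometric Ramsey theory}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 160--207.

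\bibitem{Q} A. Quas, \emph{Distances in positive density sets in $\R^d$}, J. Combin. Theory Ser. A \textbf{116} (2009), 979--987.

\bibitem{S} M. Stip\v{c}i\'c, \emph{$T(1)$ theorem for dyadic singular integral forms associated with hypergraphs}, arXiv:1902.10462.

\end{thebibliography}

\end{document}
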